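\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Real}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mbar}{\overline{m}}
\newcommand{\dett}{\det\nolimits_2}

\begin{document}

\title[Resonances for Non-Smooth Media]{Existence and Abundance of Scattering Resonances for Non-Smooth Media in Three Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every nonconstant bounded refractive index on $\R^3$ has a scattering resonance. We assume no regularity and no sign for the contrast. The counting function satisfies $\limsup N(r)/r>0$ for every piecewise smooth index, and for every index outside one borderline regularity class. Rougher media obey stronger lower bounds, up to the maximal order three. The proofs rest on an exact formula for a renormalized Fredholm determinant.
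\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to show that an inhomogeneous medium in three dimensions has scattering resonances, however irregular it may be, and to bound their number from below. Our method is to write the logarithm of a renormalized Fredholm determinant, whose zeros are the resonances, as a Weyl term plus a nonnegative remainder. The remainder measures the roughness of the medium.

We consider the Helmholtz equation
\begin{equation}
\label{Helmholtz}
\Delta u+\lambda^2 n(x)u=0,\qquad x\in\R^3,
\end{equation}
which describes time-harmonic waves with speed $n^{-1/2}$. By a \emph{medium} we mean a measurable function $n$ such that
\[
0<n_-\le n\le n_+<\infty,
\]
and such that the \emph{contrast} $m=n-1$ has compact support and is not zero almost everywhere. A number $\lambda\in\C$ is a \emph{resonance} if \eqref{Helmholtz} has a nonzero outgoing solution, that is, a solution of
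\begin{equation}
\label{LS}
u(x)=\lambda^2\int\frac{e^{i\lambda|x-y|}}{4\pi|x-y|}\,m(y)u(y)\,dy .
\end{equation}
These are the poles of the meromorphic continuation of $(-\Delta-\lambda^2n)^{-1}$; see \cite{DZ} for background. We denote by $N(r)$ the number of resonances with $|\lambda|\le r$. They are counted with their algebraic multiplicity for \eqref{LS}, which is the order of vanishing of the determinant \eqref{D} below.

The upper bound $N(r)=O(r^3)$ holds in great generality \cite{SjZ}. Lower bounds are more delicate, and even existence can fail: Christiansen \cite{C06} found complex potentials with no resonances. S\'a Barreto and Zworski \cite{SBZ} proved that \emph{smooth} self-adjoint elliptic perturbations of the Laplacian on $\R^3$ have infinitely many resonances. For smooth real potentials, S\'a Barreto \cite{SB}, improving on \cite{C99}, obtained $\limsup N(r)/r>0$. Smith and Zworski \cite{SmZ} removed the smoothness assumption from the existence theorem for potentials: a nonzero, real, bounded, compactly supported potential has at least one resonance in every odd dimension, and infinitely many in dimension three. For generic potentials the growth is maximal \cite{CH,Cun}.

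These arguments do not apply to a non-smooth medium. The perturbation in \eqref{Helmholtz} is of principal order, so the heat invariants used in \cite{SBZ} are undefined and the perturbation series used in \cite{SmZ} does not improve at high frequency. The results for discontinuous media that we know of need either special geometry, such as a smooth convex inclusion \cite{PV,CPV} or a ball \cite{St}, or a sign condition as in the monotonicity method of Lax and Phillips \cite{LP}. To our knowledge it has been open whether a general medium has any resonance at all.

We measure the regularity of $n$ by
\begin{equation}
\label{omega}
\omega(\eps)=\int_{\R^3}\min\left(1,\eps^2|\xi|^2\right)|\widehat m(\xi)|^2\,d\xi .
\end{equation}
By Plancherel's theorem, $\omega(\eps)$ is comparable to the average of $\|n(\cdot+h)-n\|_{L^2}^2$ over $|h|<\eps$.

\begin{definition}
\label{def:classes}
(a) A medium has a \emph{sharp interface} if
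\[
0<\liminf_{\eps\downarrow0}\frac{\omega(\eps)}{\eps}\le\limsup_{\eps\downarrow0}\frac{\omega(\eps)}{\eps}<\infty .
\]
(b) A medium is \emph{piecewise smooth} if every point of $\R^3$ is the origin of a smooth coordinate chart such that, on each of the eight open coordinate octants, $n$ is the restriction of a smooth function on the chart.
\end{definition}

Condition (a) is the behavior produced by a jump across a surface of finite area. It fails if $m\in H^{1/2}$, in particular if $n\in C^\beta$ with $\beta>1/2$. It also fails if $m\notin H^\sigma$ for some $\sigma<1/2$. Condition (b) allows jumps of either sign across smooth surfaces of any shape, as well as the edges and corners of a cylinder or a cubical grid. Our main result is the following.

\begin{theorem}
\label{thm:main}
(i) Every medium has at least one resonance.

(ii) If $n$ does not have a sharp interface, then $\limsup_{r\to\infty}N(r)/r>0$.

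(iii) If $n$ is piecewise smooth, then $\limsup_{r\to\infty}N(r)/r>0$.
\end{theorem}

Roughness forces many more resonances than Theorem \ref{thm:main} provides.

\begin{theorem}
\label{thm:rough}
Let $1<p<3$ and $p\ne2$. If $p<2$, assume that $n$ does not have a sharp interface. Then
\[
\limsup_{\eps\downarrow0}\eps^{p-3}\omega(\eps)>0
\quad\Longrightarrow\quad
\limsup_{r\to\infty}r^{-p}N(r)>0 .
\]
In particular, for a medium without a sharp interface,
\begin{equation}
\label{order}
\limsup_{r\to\infty}\frac{\log N(r)}{\log r}\ge3-2\alpha,
\qquad \alpha=\sup\{\sigma\in[0,1]: m\in H^\sigma\}.
\end{equation}
\end{theorem}

Thus a medium with no positive Sobolev regularity has resonances of the maximal order three. For a fractal interface of dimension $d\in(2,3)$, in the sense that $\omega(\eps)$ is comparable to $\eps^{3-d}$, we get $\limsup r^{-d}N(r)>0$. At the regular end of the scale we have a bound valid at every large radius.

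\begin{theorem}
\label{thm:H1}
If $m\in H^1$ and $\delta>0$, then $N(r)\ge r^{1-\delta}$ for all sufficiently large $r$.
\end{theorem}

One case is not settled here. If $n$ has a sharp interface and is not piecewise smooth, we prove that a resonance exists, but not that there are infinitely many.

To prove these theorems we set $\lambda=is$ and study the determinant $D(s)$ of the equation \eqref{LS}. It is entire of finite order, and $\log D$ vanishes to fourth order at $s=0$. For $s>0$ we show that
\[
\log D(s)=-\kappa s^3+R(s),\qquad \kappa>0,
\]
where $R(s)$ is comparable to $s^3\omega(1/s)$. An entire function with few zeros, all in the closed left half-plane, cannot behave in this way. The strategy of playing low-energy against high-energy information through a Hadamard factorization is that of \cite{SBZ,SmZ}; for potentials, the corresponding determinant is studied in \cite{IK}. The sign of $R$ comes from Jensen's inequality along Brownian loops, as in Symanzik's proof of the Golden--Thompson bound \cite{SimonFI}. Brownian loops were used to compute heat invariants in \cite{BSB}. What is new here is the two-sided estimate of the Jensen defect at arbitrary contrast, which takes the place of the heat invariants.

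Section \ref{sec:prelim} collects facts about determinants, canonical products and the Brownian bridge. The determinant is constructed and computed in \S\ref{sec:det}. In \S\ref{sec:count} we count its zeros and prove everything except Theorem \ref{thm:main}(iii), which is the subject of \S\ref{sec:piecewise}. Appendix \ref{app} contains an estimate needed there.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation}
We fix a medium $n$ and a ball $B$ containing the support of $m$. Note that $n_-\le1\le n_+$. The letters $c$ and $C$ denote positive constants that may depend on $n$, and $f\asymp g$ means $cg\le f\le Cg$. The operator and Hilbert--Schmidt norms are $\|\cdot\|$ and $\|\cdot\|_2$. We put $\widehat m(\xi)=\int e^{-ix\cdot\xi}m(x)\,dx$. Directly from \eqref{omega}, we have $\omega(\eps)>0$, $\omega(\eps)\to0$ as $\eps\downarrow0$, and
\begin{equation}
\label{omega.scale}
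\min(1,t^2)\,\omega(\eps)\le\omega(t\eps)\le\max(1,t^2)\,\omega(\eps),\qquad t>0 .
\end{equation}

\subsection{Renormalized Determinants}
We use the following facts from \cite[Chapter 9]{SimonTI}. The determinant $\dett(I+A)$ is a continuous, analytic function of the Hilbert--Schmidt operator $A$. It equals $\det(I+A)e^{-\Tr A}$ when $A$ has finite rank, and it vanishes exactly when $I+A$ is not invertible. For $\|A\|<1$,
\begin{equation}
\label{series}
\log\dett(I+A)=\sum_{k\ge2}\frac{(-1)^{k-1}}{k}\Tr A^k .
\end{equation}

\begin{lemma}
\label{lemma:rank}
If $A$ is Hilbert--Schmidt and $T$ has rank at most $\nu$, then
\[
|\dett(I+A+T)|\le(1+\|A\|+\|T\|)^\nu\exp\left(\nu\|A\|+\tfrac12\|A\|_2^2-\Real\Tr T\right).
\]
\end{lemma}

\begin{proof}
Choose an orthonormal basis $\{e_i\}$ such that $e_1,\dots,e_\nu$ span a space containing the range of $T$. Compress $I+A+T$ to the span of $e_1,\dots,e_k$, where $k\ge\nu$. Each of the first $\nu$ rows of this matrix has length at most $1+\|A\|+\|T\|$. For $i>\nu$ we have $T^*e_i=0$, so the $i$th row has length at most
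\[
\|e_i+A^*e_i\|\le\exp\left(\Real A_{ii}+\tfrac12\|A^*e_i\|^2\right).
\]
Bound the determinant by the product of the row lengths, multiply by $\exp(-\Real\sum_{i\le k}A_{ii}-\Real\Tr T)$, and let $k\to\infty$.
\end{proof}

\subsection{Canonical Products}
For $k\ge1$ let $E_k(z)=(1-z)\exp(z+\dots+z^k/k)$ and $\ell_k=\log|E_k|$. If $\Real z\le0$, then $0\le\log|1-z|\le|z|$. Together with the Taylor series at $0$, this gives
\begin{equation}
\label{ell.k}
|\ell_k(z)|\le C_k\min\left(|z|^k,|z|^{k+1}\right),\qquad\Real z\le0 .
\end{equation}
For $a=-\Real z\ge0$ we have $1+|z|^2\le|1-z|^2\le(1+|z|^2)e^{2a}$. Therefore
\begin{equation}
\label{ell.1}
0\le\tfrac12\log\left(1+|z|^2\right)-\ell_1(z)\le-\Real z,\qquad\Real z\le0 .
\end{equation}

\subsection{The Brownian Bridge}
Let $b_\tau$, $0\le\tau\le1$, be the Brownian bridge in $\R^3$ from $0$ to $0$ associated with the heat kernel $p_t(x)=(4\pi t)^{-3/2}e^{-|x|^2/4t}$. We write $\E$ for its expectation. We need three standard properties; see \cite{SimonFI}.
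\begin{itemize}
\item[(B1)] Each component of $b_\tau-b_{\tau'}$ is a centered Gaussian of variance $2\theta(1-\theta)$, where $\theta=|\tau-\tau'|$. The components are independent.
\item[(B2)] For $0=\tau_1<\dots<\tau_k<\tau_{k+1}=1$, the joint density of the points $x_i=x_1+\sqrt t\,b_{\tau_i}$, $2\le i\le k$, is
\[
(4\pi t)^{3/2}\prod_{i=1}^kp_{t(\tau_{i+1}-\tau_i)}(x_{i+1}-x_i),\qquad x_{k+1}=x_1 .
\]
\item[(B3)] If $x$ is distributed according to Lebesgue measure, the law of the loop $\tau\mapsto x+\sqrt t\,b_\tau$ is invariant under rotations of $\tau\in\R/\mathbb Z$.
\end{itemize}

\section{A Fredholm Determinant for the Medium}
\label{sec:det}

For $s\in\C$, let $G(s)$ be convolution with $e^{-s|x|}/(4\pi|x|)$. The operators
\[
K(s)=s^2m\,G(s):L^2(B)\to L^2(B)
\]
form an entire family of Hilbert--Schmidt operators. We define
\begin{equation}
\label{D}
D(s)=\dett(I+K(s)).
\end{equation}
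Setting $f=mu$ in \eqref{LS}, we see that $\lambda=is$ is a resonance if and only if $D(s)=0$. We list the zeros of $D$, with multiplicity, as $\{s_j\}$.

\subsection{Zeros and Growth}

\begin{proposition}
\label{prop:entire}
(i) $\log|D(s)|\le C(1+|s|)^5$ for all $s\in\C$.

(ii) $D(s)=1+O(|s|^4)$ as $s\to0$.

(iii) $\Real s_j\le0$ for all $j$, and $D(s)>0$ for $s\ge0$.
\end{proposition}

\begin{proof}
For $\Real s\ge-1$ we have $\|K(s)\|_2\le C|s|^2$. This gives (ii) by \eqref{series}. It also gives (i) in this half-plane, by Lemma \ref{lemma:rank} with $T=0$.

Now let $\Real s<-1$. The kernel of $G(s)-G(-s)$ is
\[
-\frac{\sinh(s|x-y|)}{2\pi|x-y|}=-\frac1{2\pi}\sum_{k\ge0}\frac{s^{2k+1}|x-y|^{2k}}{(2k+1)!}.
\]
Let $d$ be the diameter of $B$, and cut the sum at $L=\lceil ed|s|\rceil$. On $B\times B$, the terms with $k>L$ contribute at most $|s|\sum_{k>L}4^{-k}\le C$. The remaining terms form a polynomial in $x$ of degree at most $2L$. Hence $K(s)=A+T$, where $A$ consists of $K(-s)$ and the tail of the series, and
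\[
\|A\|_2\le C|s|^2,\qquad\operatorname{rank}T\le C|s|^3,\qquad\|T\|\le e^{C|s|},\qquad\Tr T=-\frac{s^3}{2\pi}\int m .
\]
Lemma \ref{lemma:rank} now gives (i).

If $\Real s>0$ and $(I+K(s))f=0$, then $u=G(s)f\in H^2(\R^3)$ solves $-\Delta u+s^2nu=0$. Thus $\int|\nabla u|^2+s^2\int n|u|^2=0$. Since $s^2\notin(-\infty,0]$, we get $u=0$ and $f=0$. Finally, $D$ is real on $\R$ and $D(0)=1$.
\end{proof}

From now on we write $F(s)=\log D(s)$ for $s\ge0$.

\subsection{The Determinant on the Positive Axis}
The next theorem is our main tool.

\begin{theorem}
\label{thm:formula}
For $s>0$ we have $F(s)=-\kappa s^3+R(s)$, where
\begin{equation}
\label{kappa}
\kappa=\frac1{6\pi}\int\left(n^{3/2}-1-\tfrac32(n-1)\right)dx>0
\end{equation}
and
\begin{equation}
\label{R.size}
R(s)\asymp s^3\omega(1/s).
\end{equation}
If $m\in H^1$, then
\begin{equation}
\label{R.H1}
\lim_{s\to\infty}\frac{R(s)}s=\frac1{192\pi}\int\frac{|\nabla n|^2}{n^{3/2}}\,dx>0 .
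\end{equation}
\end{theorem}

We prove it in two steps. Given $x\in\R^3$ and $\eps>0$, put
\[
m_\tau=m(x+\eps b_\tau),\qquad\mbar=\int_0^1m_\tau\,d\tau,
\]
and for $r>0$ let
\[
\varphi_r(y)=e^{-r}\left(e^{-ry}-1+ry\right).
\]

\begin{lemma}
\label{lemma:FK}
For $s>0$, and with $\eps=\sqrt r/s$ in the definition of $\mbar$,
\begin{equation}
\label{FK}
F(s)=-\frac{s^3}{(4\pi)^{3/2}}\int_0^\infty r^{-5/2}\int\E\,\varphi_r(\mbar)\,dx\,dr .
\end{equation}
\end{lemma}

\begin{proof}
The kernel of $G(s)$ is $\int_0^\infty e^{-ts^2}p_t\,dt$. For $k\ge2$ it follows that
\[
\Tr K(s)^k=s^{2k}\int_{\R_+^k}\int_{\R^{3k}}\prod_{i=1}^ke^{-t_is^2}m(x_i)\,p_{t_i}(x_{i+1}-x_i)\,dx_i\,dt_i,
\]
where $x_{k+1}=x_1$. Set $t=\sum t_i$ and $t_i=t(\tau_{i+1}-\tau_i)$. By (B2), with $\eps=\sqrt t$,
\[
\Tr K(s)^k=\frac{s^{2k}}{(k-1)!}\int_0^\infty\frac{t^{k-1}e^{-ts^2}}{(4\pi t)^{3/2}}\int m(x)\,\E\,\mbar^{\,k-1}\,dx\,dt .
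\]
By (B3), the inner integral equals $\int\E\,\mbar^{\,k}\,dx$. Substituting $r=ts^2$, we obtain
\[
\frac1k\Tr K(s)^k=\frac{s^3}{(4\pi)^{3/2}}\int_0^\infty r^{-5/2}e^{-r}\,\frac{r^k}{k!}\int\E\,\mbar^{\,k}\,dx\,dr .
\]
We have $\int\E|\mbar|^k\,dx\le\|m\|_{L^\infty}^{k-2}\|m\|_{L^2}^2$. So for small $z\in\C$ we may sum the series \eqref{series} under the integral, and find
\begin{equation}
\label{FK.z}
\dett(I+zK(s))=\exp\left(-\frac{s^3}{(4\pi)^{3/2}}\int_0^\infty r^{-5/2}\int\E\,\varphi_r(z\mbar)\,dx\,dr\right).
\end{equation}

Let $\Omega$ be the set of $z$ for which $1+y\Real z>0$ for all $y\in[n_--1,n_+-1]$. It is convex and open, and it contains $[0,1]$. On each compact subset of $\Omega$, Taylor's formula gives $|\varphi_r(z\mbar)|\le Cr^2e^{-cr}\mbar^{\,2}$. Both sides of \eqref{FK.z} are therefore analytic on $\Omega$, and the identity holds at $z=1$.
\end{proof}

We compare \eqref{FK} with the expression obtained by averaging over $\tau$ after applying $\varphi_r$. The difference is governed by the Jensen defect
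\begin{equation}
\label{J}
J(r,\eps)=\int\E\left[\int_0^1\varphi_r(m_\tau)\,d\tau-\varphi_r(\mbar)\right]dx .
\end{equation}

\begin{lemma}
\label{lemma:J}
For all $r,\eps>0$,
\begin{equation}
\label{J.bounds}
c\,r^2e^{-rn_+}\omega(\eps)\le J(r,\eps)\le C\,r^2e^{-rn_-}\omega(\eps).
\end{equation}
If $m\in H^1$, then $\eps^{-2}J(r,\eps)\to\frac{r^2}{12}\int e^{-rn}|\nabla n|^2\,dx$ as $\eps\downarrow0$.
\end{lemma}

\begin{proof}
We have $\varphi_r''(y)=r^2e^{-r(1+y)}$. Expand $\varphi_r(m_\tau)$ about $\mbar$. The linear term has mean zero in $\tau$, so the bracket in \eqref{J} equals
\begin{equation}
\label{Taylor}
r^2\int_0^1(m_\tau-\mbar)^2\int_0^1(1-\vartheta)\,e^{-r(1+\mbar+\vartheta(m_\tau-\mbar))}\,d\vartheta\,d\tau .
\end{equation}
The exponential lies between $e^{-rn_+}$ and $e^{-rn_-}$. Also
\[
\int_0^1(m_\tau-\mbar)^2\,d\tau=\frac12\int_0^1\!\!\int_0^1(m_\tau-m_{\tau'})^2\,d\tau\,d\tau' .
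\]
By Plancherel's theorem and (B1),
\[
\int\E\int_0^1(m_\tau-\mbar)^2\,d\tau\,dx
=\frac1{(2\pi)^3}\int|\widehat m(\xi)|^2\int_0^1\left(1-e^{-\theta(1-\theta)\eps^2|\xi|^2}\right)d\theta\,d\xi .
\]
The inner integral on the right is comparable to $\min(1,\eps^2|\xi|^2)$. This proves \eqref{J.bounds}.

Suppose that $m\in H^1$. Then $\eps^{-1}(m_\tau-\mbar)$ converges to $\nabla n(x)\cdot(b_\tau-\overline b)$, where $\overline b=\int_0^1b_\tau\,d\tau$, in $L^2$ with respect to $x$, $\tau$ and the bridge. The exponential in \eqref{Taylor} is bounded and converges in measure to $e^{-rn(x)}$. By (B1), $\E\int_0^1(v\cdot(b_\tau-\overline b))^2\,d\tau=|v|^2/6$ for $v\in\R^3$. The stated limit follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
For $y>-1$,
\[
\int_0^\infty r^{-5/2}\varphi_r(y)\,dr=\frac{4\sqrt\pi}3\left((1+y)^{3/2}-1-\tfrac32y\right).
\]
Indeed, both sides and their first derivatives vanish at $y=0$, and both have second derivative $\sqrt\pi(1+y)^{-1/2}$. By translation invariance,
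\[
\int\E\int_0^1\varphi_r(m_\tau)\,d\tau\,dx=\int\varphi_r(m)\,dx .
\]
Lemma \ref{lemma:FK} therefore gives $F(s)=-\kappa s^3+R(s)$ with
\begin{equation}
\label{R}
R(s)=\frac{s^3}{(4\pi)^{3/2}}\int_0^\infty r^{-5/2}J\left(r,\sqrt r/s\right)dr .
\end{equation}
The constant $\kappa$ is positive because $n\mapsto n^{3/2}$ is strictly convex. The estimate \eqref{R.size} follows from \eqref{J.bounds} and \eqref{omega.scale}.

If $m\in H^1$, then $\omega(\eps)\le C\eps^2$. We may then use dominated convergence in \eqref{R} to get
\[
\frac{R(s)}s\to\frac1{12(4\pi)^{3/2}}\int|\nabla n|^2\int_0^\infty r^{1/2}e^{-rn}\,dr\,dx,
\]
which is \eqref{R.H1}.
\end{proof}

\section{Counting the Zeros}
\label{sec:count}

\subsection{Factorization}
We first show that, if there are few zeros, they determine $F$ completely.

\begin{lemma}
\label{lemma:factor}
Suppose that $\sum_j|s_j|^{-3}<\infty$; the sum may be empty. Then
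\[
F(s)=\sum_j\ell_3(s/s_j),\qquad s>0 .
\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:entire}(i) and Hadamard's factorization theorem,
\[
D(s)=e^{g(s)}\prod_jE_3(s/s_j)
\]
for a polynomial $g$ with $g(0)=0$. Both $D$ and the product are $1+O(s^4)$ at $0$, so $g(s)=O(s^4)$ there. For $s>0$ we have $\Real(s/s_j)\le0$. By \eqref{ell.k} and Theorem \ref{thm:formula},
\[
\Real g(s)=F(s)-\sum_j\ell_3(s/s_j)=O(s^3),\qquad s\to+\infty .
\]
So $\Real g$, restricted to $\R$, is a polynomial of degree at most three that vanishes to fourth order at $0$. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
If there were no resonances, Lemma \ref{lemma:factor} would give $F\equiv0$. But $R(s)=o(s^3)$ by \eqref{R.size}, so $F(s)/s^3\to-\kappa<0$.
\end{proof}

\subsection{Few Resonances Imply Regularity}

\begin{proposition}
\label{prop:few}
Let $1\le p<3$ with $p\ne2$, and suppose that $N(r)=o(r^p)$. Then either $\omega(\eps)=o(\eps^{3-p})$ as $\eps\downarrow0$, or $p<2$ and $n$ has a sharp interface.

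Moreover, if $p<2$, there is a real number $q$ such that
\begin{equation}
\label{R.zeros}
R(s)=qs^2+\Sigma(s),\qquad\Sigma(s)=\sum_j\ell_1(s/s_j)=o(s^2),
\end{equation}
and
\begin{equation}
\label{M}
M(s)=\frac12\sum_j\log\left(1+\frac{s^2}{|s_j|^2}\right)=o(s^p).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{lemma:factor} applies, since $p<3$.

Suppose first that $2<p<3$. As $\ell_3(z)=\ell_2(z)+\Real z^3/3$, we have
\[
R(s)=as^3+\sum_j\ell_2(s/s_j)
\]
for a constant $a$. By \eqref{ell.k} and integration by parts, the sum is bounded in absolute value by
\[
Cs^2\int_0^s\frac{N(r)}{r^3}\,dr+Cs^3\int_s^\infty\frac{N(r)}{r^4}\,dr=o(s^p).
\]
Since $R(s)=o(s^3)$, we must have $a=0$. Thus $R(s)=o(s^p)$, and \eqref{R.size} gives $\omega(\eps)=o(\eps^{3-p})$.

Now let $1\le p<2$. Then $\sum|s_j|^{-2}<\infty$, so $R(s)=as^3+qs^2+\Sigma(s)$ for constants $a$ and $q$. By \eqref{ell.k} and dominated convergence, $\Sigma(s)=o(s^2)$. Again $a=0$, which proves \eqref{R.zeros}. The bound \eqref{M} follows from
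\[
M(s)=\int_0^\infty\frac{s^2N(r)}{r(r^2+s^2)}\,dr .
\]
If $q>0$, then $R(s)/s^2\to q$, and \eqref{R.size} shows that $n$ has a sharp interface. If $q\le0$, then \eqref{ell.1} gives
\[
0\le R(s)\le\Sigma(s)\le M(s)=o(s^p),
\]
and so $\omega(\eps)=o(\eps^{3-p})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By \eqref{omega.scale}, $\omega(\eps)\ge\omega(1)\eps^2$ for $\eps\le1$, so $\omega(\eps)$ is not $o(\eps^2)$. If $N(r)=o(r)$, Proposition \ref{prop:few} with $p=1$ therefore shows that $n$ has a sharp interface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
The first assertion is the contrapositive of Proposition \ref{prop:few}. For $\alpha=1$, \eqref{order} follows from Theorem \ref{thm:main}(ii). Let $\alpha<1$, and take $p\in(1,3-2\alpha)$ with $p\ne2$. If $\omega(\eps)=O(\eps^{3-p})$, then
\[
\int_{|\xi|>1/\eps}|\widehat m|^2\,d\xi=O(\eps^{3-p}),
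\]
so $m\in H^\sigma$ for every $\sigma<(3-p)/2$. This is impossible, because $\alpha<(3-p)/2<1$. Hence $\limsup r^{-p}N(r)>0$. Now let $p\uparrow3-2\alpha$.
\end{proof}

\subsection{A Bound at Every Radius}

\begin{proof}[Proof of Theorem \ref{thm:H1}]
By Proposition \ref{prop:entire} and Jensen's formula, $N(r)\le Cr^5$ for $r\ge1$. Fix an integer $k\ge5$ with $\delta(k-4)>5$. Hadamard's theorem gives
\[
F(s)=g(s)+\sum_j\ell_k(s/s_j),\qquad s>0,
\]
where $g$ is a real polynomial of degree at most $k$. It has no linear term, because $F(s)=O(s^4)$ at $0$. Choose real numbers $c_1,\dots,c_{k+1}$ such that
\[
\sum_lc_l\,l=1,\qquad\sum_lc_l\,l^i=0\quad(0\le i\le k,\ i\ne1).
\]
Let $\beta>0$ be the limit in \eqref{R.H1}. Forming $\sum_lc_lF(ls)$ removes both $g$ and the term $-\kappa s^3$. We obtain
\[
\beta s+o(s)=\sum_j\psi(s/s_j),
\]
where
\[
\psi(z)=\sum_lc_l\,\ell_k(lz)=\sum_lc_l\log|1-lz|+\Real z .
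\]

Let $\Real z\le0$. If $|z|\le1$, then $|\psi(z)|\le C|z|^{k+1}$ by \eqref{ell.k}. If $|z|\ge1$, then $l\le|l-1/z|\le l+1$. Since $\sum c_l=0$, it follows that
\[
\psi(z)\le\sum_lc_l\log|l-1/z|\le C .
\]
Splitting the zeros at $|s_j|=\rho=s^{1+\delta}$, we find for large $s$ that
\[
\tfrac12\beta s\le CN(\rho)+Cs^{k+1}\rho^{4-k}=CN(\rho)+Cs^{5-\delta(k-4)} .
\]
The last term tends to zero. Hence $N(\rho)\ge c\rho^{1/(1+\delta)}$ for all large $\rho$, and $1/(1+\delta)>1-\delta$.
\end{proof}

\section{Piecewise Smooth Media}
\label{sec:piecewise}

A jump across a surface gives $q>0$ in \eqref{R.zeros}, and the sign of $R$ no longer leads to a contradiction. We use instead the fact that the expansion of $F$ contains no logarithm.

\begin{proposition}
\label{prop:nolog}
If $n$ is piecewise smooth, there are constants $c_1,c_2,c_3$ such that
\[
F(s)=c_3s^3+c_2s^2+c_1s+O(1),\qquad s\to+\infty .
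\]
\end{proposition}

\subsection{Reduction to a Local Quantity}
Let $h(y)=e^{-|y|}/(4\pi|y|)$. For a measurable function $V$ with $n_-/2\le V\le2n_+$, let
\[
g_V=h-(-\Delta+V)^{-1}\left((V-1)h\right)
\]
be the Green's function of $-\Delta+V$ with pole at $0$. The difference $g_V-h$ lies in $H^2(\R^3)$, so it is continuous, and we define
\[
\gamma(V)=(g_V-h)(0)=-\int h\,(V-1)\,g_V\,dy .
\]
Equivalently,
\begin{equation}
\label{gamma}
\gamma(V)=-\langle h,(V-1)h\rangle+\left\langle(V-1)h,(-\Delta+V)^{-1}(V-1)h\right\rangle .
\end{equation}
The maximum principle gives $0\le g_V\le e^{-c|y|}/(4\pi|y|)$, and the resolvent identity gives $\gamma(V_1)-\gamma(V_2)=\int g_{V_1}(V_2-V_1)g_{V_2}$. Consequently
\begin{equation}
\label{local}
|\gamma(V_1)-\gamma(V_2)|\le Ce^{-ct}\quad\text{if }V_1=V_2\text{ on }|y|<t .
\end{equation}

\begin{lemma}
\label{lemma:local}
Let $V_z=1+zm$ and $\eps=1/s$. Then
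\[
F(s)=s^3\int_0^1\int m(x)\,\gamma\left(V_z(x+\eps\,\cdot\,)\right)dx\,dz .
\]
\end{lemma}

\begin{proof}
For $s>0$ we may regard $K=s^2mG(s)$ as a Hilbert--Schmidt operator on $L^2(\R^3)$. This changes neither the traces of its powers nor $\dett(I+zK)$. Put $G_z=(-\Delta+s^2V_z)^{-1}$ for $0\le z\le1$. Then $K(I+zK)^{-1}=s^2mG_z$, and so
\begin{align*}
\frac d{dz}\log\dett(I+zK)&=-z\Tr\left(K(I+zK)^{-1}K\right)\\
&=-zs^4\iint m(x)\,G_z(x,x')\,m(x')\,G_0(x',x)\,dx'\,dx .
\end{align*}
Substitute $x'=x+\eps y$. With $V=V_z(x+\eps\,\cdot\,)$ we have
\[
G_z(x,x')=s\,g_V(y),\qquad G_0(x',x)=s\,h(y),\qquad zm(x')=V(y)-1 .
\]
The derivative is therefore $s^3\int m(x)\gamma(V)\,dx$. Integrate over $0\le z\le1$.
\end{proof}

\subsection{Flattening the Interfaces}
By Lemma \ref{lemma:local} and a partition of unity, Proposition \ref{prop:nolog} follows once we prove that
\begin{equation}
\label{I}
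I(\eps)=\int\chi(x)m(x)\,\gamma\left(V_z(x+\eps\,\cdot\,)\right)dx=I_0+I_1\eps+I_2\eps^2+O(\eps^3).
\end{equation}
Here $\chi\in C_0^\infty$ is supported in a sufficiently small neighborhood of a given point, and the estimate must be uniform in $z\in[0,1]$.

Take a chart at that point as in Definition \ref{def:classes}(b). After shrinking it, we may assume that its inverse extends to a diffeomorphism $\Phi$ of $\R^3$ which is affine outside a compact set. Denote the open octants by $O_\sigma$, $\sigma\in\{+,-\}^3$. By \eqref{local}, changing $V_z$ outside a neighborhood of the support of $\chi$ changes $I(\eps)$ by $O(e^{-c/\eps})$. So we may assume that
\[
V_z\circ\Phi=U^\sigma\quad\text{on }O_\sigma,
\]
where each $U^\sigma$ is smooth on $\R^3$, takes values in $[n_-/2,2n_+]$, and has all its derivatives bounded uniformly in $z$.

For $w\in\R^3$, $0\le\eps\le1$ and $\tau\in[-\infty,\infty]^3$, define
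\begin{align}
\label{Psi}
\Psi(y)&=\int_0^1\Phi'(w+\theta\eps y)\,y\,d\theta,\\
\label{U}
U(y)&=U^\sigma(w+\eps y),\quad\text{where }\sigma_i=\sgn(\tau_i+y_i).
\end{align}
Then $\Phi(w+\eps y)=\Phi(w)+\eps\Psi(y)$, and $\Psi$ is a bi-Lipschitz diffeomorphism, uniformly in $(w,\eps)$. We set
\[
\Gamma(w,\tau,\eps)=\gamma\left(U\circ\Psi^{-1}\right).
\]
By construction,
\begin{equation}
\label{Gamma.gamma}
\gamma\left(V_z(\Phi(w)+\eps\,\cdot\,)\right)=\Gamma(w,w/\eps,\eps).
\end{equation}
The point of treating $\tau$ as an independent variable is that the discontinuities of $U$ do not move when $w$ and $\eps$ vary. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}
\label{lemma:Gamma}
For fixed $\tau$, the function $\Gamma$ is smooth in $(w,\eps)\in\R^3\times[0,1]$. Let $\partial$ denote any derivative in $(w,\eps)$, of any fixed order. Then, uniformly in $w,\eps,\tau$ and $z$:

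(i) $|\partial\Gamma(w,\tau,\eps)|\le C$.

(ii) If $\tau_i\ne0$ and $\tau'$ is obtained from $\tau$ by replacing $\tau_i$ with $(\sgn\tau_i)\infty$, then
\[
|\partial\Gamma(w,\tau,\eps)-\partial\Gamma(w,\tau',\eps)|\le Ce^{-c|\tau_i|}.
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:nolog}]
Changing variables in \eqref{I} and using \eqref{Gamma.gamma}, we get
\[
I(\eps)=\sum_\sigma\int_{O_\sigma}a^\sigma(w)\,\Gamma(w,w/\eps,\eps)\,dw,\qquad a^\sigma\in C_0^\infty(\R^3).
\]
Fix $\sigma$, and let $P_i$ be the operation of setting $\tau_i=\sigma_i\infty$. For $\tau\in O_\sigma$ write
\[
\Gamma=\sum_{A\subset\{1,2,3\}}\Gamma_A,\qquad\Gamma_A=\prod_{i\in A}(1-P_i)\prod_{i\notin A}P_i\,\Gamma .
\]
The function $\Gamma_A$ depends on $\tau$ only through $\tau_A=(\tau_i)_{i\in A}$. Applying Lemma \ref{lemma:Gamma}(ii) to an index $i\in A$ with $|\tau_i|$ maximal, or part (i) if $A$ is empty, we find
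\begin{equation}
\label{Gamma.A}
|\partial\Gamma_A|\le Ce^{-c|\tau_A|}.
\end{equation}
In the integral of $a^\sigma\Gamma_A$, substitute $w_i=\eps\tau_i$ for $i\in A$. The result is
\[
\eps^{|A|}\int a^\sigma(w)\,\Gamma_A(w,\tau_A,\eps)\Big|_{w=(\eps\tau_A,\,w_{A^c})}\,d\tau_A\,dw_{A^c},
\]
taken over the octant $O_\sigma$, which does not depend on $\eps$. Each derivative in $\eps$ produces at most one further power of $|\tau_A|$. By \eqref{Gamma.A}, this expression has three bounded derivatives on $0\le\eps\le1$, uniformly in $z$. Taylor's formula gives \eqref{I}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Suppose that $N(r)=o(r)$. Compare \eqref{R.zeros} with Proposition \ref{prop:nolog}. Since $\Sigma(s)=o(s^2)$, the cubic and quadratic terms must match, and therefore
\begin{equation}
\label{Sigma}
\Sigma(s)=c_1s+O(1).
\end{equation}
Put $a_j=-\Real(1/s_j)\ge0$ and
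\[
t_j(s)=\tfrac12\log\left(1+s^2/|s_j|^2\right)-\ell_1(s/s_j).
\]
By \eqref{ell.1} we have $0\le t_j(s)/s\le a_j$. For each $j$, $t_j(s)/s\to a_j$ as $s\to\infty$. By \eqref{M} with $p=1$ and \eqref{Sigma},
\[
\sum_j\frac{t_j(s)}s=\frac{M(s)-\Sigma(s)}s\to-c_1 .
\]
Fatou's lemma shows that $\sum a_j<\infty$, and dominated convergence then shows that $\sum a_j=-c_1$. Hence
\[
\sum_j\log|1-s/s_j|=\Sigma(s)+s\sum_ja_j=O(1).
\]
Every term on the left is nonnegative and tends to infinity with $s$. By Theorem \ref{thm:main}(i) there is at least one term. This is a contradiction.
\end{proof}

\appendix

\section{Estimates on the Flattened Green's Function}
\label{app}

\begin{proof}[Proof of Lemma \ref{lemma:Gamma}]
We change variables by $\Psi$ in \eqref{gamma}. Since $\Psi'(y)=\Phi'(w+\eps y)$, we set
\[
\varrho(y)=|\det\Phi'(w+\eps y)|,\qquad
\mathcal A(y)=\varrho(y)\left(\Phi'^{\,T}\Phi'\right)^{-1}(w+\eps y),
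\]
and
\[
L=-\nabla\cdot\mathcal A\nabla+\varrho U,\qquad\tilde h=h\circ\Psi,\qquad f=\varrho\,(U-1)\,\tilde h .
\]
Then
\begin{equation}
\label{Gamma.flat}
\Gamma=-\langle\tilde h,f\rangle+\langle f,L^{-1}f\rangle .
\end{equation}
For $k=-1,0,1$ and $\delta\ge0$, let $H^k_\delta$ be the space of $u$ with $e^{\delta\langle y\rangle}u\in H^k(\R^3)$, where $\langle y\rangle=(1+|y|^2)^{1/2}$. We make three observations, each uniform in $w,\eps,\tau$ and $z$.

First, $\mathcal A$ is bounded and uniformly elliptic, and $\varrho U\ge c$. So the quadratic form of $e^{\delta\langle y\rangle}Le^{-\delta\langle y\rangle}$ is coercive on $H^1$ for $0\le\delta\le\delta_0$, if $\delta_0$ is small. By the Lax--Milgram lemma, $L^{-1}:H^{-1}_\delta\to H^1_\delta$ is bounded for these $\delta$.

Second, for fixed $\tau$ and $y$ the coefficients $\mathcal A,\varrho,U$ are smooth in $(w,\eps)$, and each derivative is bounded by a polynomial in $|y|$. Hence $L$ is a smooth function of $(w,\eps)$, with bounded derivatives, taking values in the bounded operators $H^1_\delta\to H^{-1}_{\delta'}$ for any $\delta'<\delta$. By the resolvent identity, the same is true of $L^{-1}:H^{-1}_\delta\to H^1_{\delta'}$ for $0\le\delta'<\delta\le\delta_0$. Its derivatives are given by repeated use of $\partial L^{-1}=-L^{-1}(\partial L)L^{-1}$ for first-order $\partial$.

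Third, \eqref{Psi} shows that $|\Psi(y)|\asymp|y|$ and that a derivative of $\Psi$ of order $k$ in $(w,\eps)$ is at most $C|y|(1+|y|)^k$. Also $|\nabla^kh(Y)|\le C_k|Y|^{-1-k}e^{-|Y|/2}$. By the chain rule, every derivative of $\tilde h$ in $(w,\eps)$ is bounded by $C|y|^{-1}e^{-c|y|}$. After decreasing $\delta_0$, it follows that $\tilde h$ and $f$ are smooth functions of $(w,\eps)$ with values in $H^0_{\delta_0}$, with bounded derivatives.

These observations and \eqref{Gamma.flat} show that $\Gamma$ is smooth and prove (i).

For (ii), mark with a subscript $1$ the objects associated with $\tau'$. By \eqref{U}, the function $U-U_1$ and all its derivatives in $(w,\eps)$ vanish for $|y|<|\tau_i|$. As multiplication operators from $H^0_\delta$ to $H^0_{\delta'}$, where $\delta'<\delta$, they therefore have norm $O(e^{-(\delta-\delta')|\tau_i|/2})$. We have
\[
f-f_1=\varrho\,(U-U_1)\,\tilde h,\qquad L^{-1}-L_1^{-1}=L^{-1}\varrho\,(U_1-U)\,L_1^{-1}.
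\]
So $\partial\Gamma(w,\tau,\eps)-\partial\Gamma(w,\tau',\eps)$ is a finite sum of pairings, each containing one such multiplication operator. In each pairing we lower the weight by a small fixed amount at every factor. This gives (ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSB} R.~Ba\~nuelos and A.~S\'a Barreto, \emph{On the heat trace of Schr\"odinger operators}, Comm. Partial Differential Equations \textbf{20} (1995), 2153--2164.

\bibitem{CPV} F.~Cardoso, G.~Popov and G.~Vodev, \emph{Asymptotics of the number of resonances in the transmission problem}, Comm. Partial Differential Equations \textbf{26} (2001), 1811--1859.

\bibitem{C99} T.~Christiansen, \emph{Some lower bounds on the number of resonances in Euclidean scattering}, Math. Res. Lett. \textbf{6} (1999), 203--211.

\bibitem{C06} T.~Christiansen, \emph{Schr\"odinger operators with complex-valued potentials and no resonances}, Duke Math. J. \textbf{133} (2006), 313--323.

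\bibitem{CH} T.~Christiansen and P.~D.~Hislop, \emph{The resonance counting function for Schr\"odinger operators with generic potentials}, Math. Res. Lett. \textbf{12} (2005), 821--826.

\bibitem{Cun} T.~Cunningham, \emph{Schr\"odinger operators with generic potentials achieve maximal resonance density}, arXiv:2606.09358.

\bibitem{DZ} S.~Dyatlov and M.~Zworski, \emph{Mathematical Theory of Scattering Resonances}, Grad. Stud. Math. 200, Amer. Math. Soc., 2019.

\bibitem{IK} H.~Isozaki and E.~L.~Korotyaev, \emph{Trace formulas for Schr\"odinger operators from the view point of complex analysis}, arXiv:1107.2687.

\bibitem{LP} P.~D.~Lax and R.~S.~Phillips, \emph{Decaying modes for the wave equation in the exterior of an obstacle}, Comm. Pure Appl. Math. \textbf{22} (1969), 737--787.

\bibitem{PV} G.~Popov and G.~Vodev, \emph{Resonances near the real axis for transparent obstacles}, Comm. Math. Phys. \textbf{207} (1999), 411--438.

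\bibitem{SB} A.~S\'a Barreto, \emph{Remarks on the distribution of resonances in odd dimensional Euclidean scattering}, Asymptot. Anal. \textbf{27} (2001), 161--170.

\bibitem{SBZ} A.~S\'a Barreto and M.~Zworski, \emph{Existence of resonances in three dimensions}, Comm. Math. Phys. \textbf{173} (1995), 401--415.

\bibitem{SimonFI} B.~Simon, \emph{Functional Integration and Quantum Physics}, 2nd ed., AMS Chelsea, 2005.

\bibitem{SimonTI} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem{SjZ} J.~Sj\"ostrand and M.~Zworski, \emph{Complex scaling and the distribution of scattering poles}, J. Amer. Math. Soc. \textbf{4} (1991), 729--769.

\bibitem{SmZ} H.~F.~Smith and M.~Zworski, \emph{Heat traces and existence of scattering resonances for bounded potentials}, Ann. Inst. Fourier \textbf{66} (2016), 455--475.

\bibitem{St} P.~Stefanov, \emph{Sharp upper bounds on the number of the scattering poles}, J. Funct. Anal. \textbf{231} (2006), 111--142.

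\end{thebibliography}

\end{document}
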